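# Modes of the Raney distributions: the unimodality transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Raney distributions $\mu_{p,r}$ form a two-parameter family containing the Marchenko–Pastur, semicircle and Fuss–Catalan laws. We determine the number and type of the critical points of their densities for all real $p>1$ and $0<r\le p$. There is a number $r_0(p)\in(p-1,p)$ such that $\mu_{p,r}$ is unimodal exactly when $r\le r_0(p)$ or $r=p$. This proves a conjecture of Młotkowski, Sakuma and Ueda. For all remaining parameters there are exactly two modes. The threshold is real analytic and strictly increasing. It behaves as $2\sqrt{p-1}$ for $p\to1$ and as $p-\frac12+\frac38p^{-1/3}$ for $p\to\infty$. On the logarithmic scale all these distributions are unimodal.

## I. Introduction

Several limit laws of random matrix theory are most easily described by their moments. Squared singular values of a product of $s$ independent, suitably normalized Ginibre matrices follow, for large size, a law whose moments are the Fuss–Catalan numbers. In free probability this law is the $s$-th multiplicative power of the Marchenko–Pastur distribution, and it exists for every real $s>0$ [1].

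These moments are the case $p=s+1$, $r=1$ of the *Raney numbers*

$$
R_{p,r}(n)=\frac{r}{pn+r}\binom{pn+r}{n}
=\frac{r\,\Gamma(pn+r)}{\Gamma(n+1)\,\Gamma((p-1)n+r+1)} .
\tag{1}
$$

Młotkowski [2] proved that for $p\ge1$ and $0<r\le p$ they are the moments of a probability measure $\mu_{p,r}$. For $p>1$ this measure has a density $W_{p,r}$ on the interval $(0,K_p)$, where $K_p=p^p(p-1)^{1-p}$. For rational $p$, Mellin inversion of (1) expresses the density as a Meijer $G$-function, see [3] and the references there. Forrester and Liu [4] gave a trigonometric parametrization valid for all real parameters.

The shape of the density is not apparent from these formulae. Recall that a density is *unimodal* if it is nondecreasing to the left of some point and nonincreasing to the right of it. Młotkowski, Sakuma and Ueda [5] proved unimodality for $r=p$ and $r=p-1$, and examined the lines $p=2r$, $p=1$ and $p=2$. They conjectured that for every $p>1$ there is a single transition point in $(p-1,p)$, beyond which unimodality fails until $r$ reaches $p$. To our knowledge the general case has remained open.

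In this work we prove the conjecture, count the modes and describe the transition curve. In Sec. II the logarithmic derivative of the density is reduced to a power series whose coefficients change sign at most twice. The classification is derived in Sec. III, together with its special cases. Appendix A contains proofs of two known auxiliary facts, and Appendix B gives the asymptotics of the threshold.

## II. Critical points of Raney densities

Throughout, $p>1$ and $0<r\le p$, and we write

$$
q=p-1,\qquad \varepsilon=p-r .
$$

The parametrization of [4, Proposition 2.1] reads

$$
\rho(\varphi)=\frac{\sin^p(p\varphi)}{\sin\varphi\,\sin^{q}(q\varphi)},
\qquad
W_{p,r}(\rho(\varphi))=
\frac{\sin\varphi\,\sin(r\varphi)}{\pi\,\sin^{1-\varepsilon}(q\varphi)\,\sin^{\varepsilon}(p\varphi)} ,
\tag{2}
$$

where $0<\varphi<\pi/p$. It is verified in Appendix A.

Put $\varphi=\pi t$, so that $0<t<1/p$. The logarithmic derivative of each factor in (2) is given by Euler's series

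$$
\kappa(z):=\pi z\cot\pi z=1-2\sum_{m\ge1}\zeta(2m)z^{2m},\qquad |z|<1 .
\tag{3}
$$

The four arguments $t,qt,rt,pt$ all lie in $(0,1)$. Since $p=q+1$, we obtain

$$
E(t):=-t\frac{d}{dt}\log\rho(\pi t)
=2\sum_{m\ge1}\zeta(2m)\bigl(p^{2m+1}-q^{2m+1}-1\bigr)t^{2m}>0 .
\tag{4}
$$

Thus $x=\rho(\pi t)$ is a decreasing analytic diffeomorphism of $(0,1/p)$ onto $(0,K_p)$. In the same way,

$$
\begin{aligned}
D(t)&:=t\frac{d}{dt}\log W_{p,r}(\rho(\pi t))\\
&=\kappa(t)+\kappa(rt)-(1-\varepsilon)\kappa(qt)-\varepsilon\kappa(pt)\\
&=1+2\sum_{m\ge1}\zeta(2m)\,h(2m)\,t^{2m},
\end{aligned}
\tag{5}
$$

where

$$
h(s)=\varepsilon p^s+(1-\varepsilon)q^s-r^s-1 .
\tag{6}
$$

The chain rule gives

$$
\frac{xW_{p,r}'(x)}{W_{p,r}(x)}=-\frac{D(t)}{E(t)} .
\tag{7}
$$

Zeros of $W_{p,r}'$ therefore correspond to zeros of $D$, with the same multiplicities. We need three properties of $D$.

**a) Behaviour at the endpoints.** We have $D(0)=1$. If $r<p$, the only unbounded term of (5) as $t\to1/p$ is $-\varepsilon\kappa(pt)$, so $D(t)\to+\infty$. If $r=p$, then $D=\kappa(t)+\kappa(pt)-\kappa(qt)$, so $D(t)\to-\infty$.

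**b) Dependence on the parameters.** Regard $p$ and $r$ as independent variables. For $s\ge2$,

$$
\partial_rh(s)=-(p^s-q^s)-sr^{s-1}<0 .
\tag{8}
$$

If in addition $0<\varepsilon<1$, then

$$
\partial_ph(s)=p^s-q^s+s\bigl(\varepsilon p^{s-1}+(1-\varepsilon)q^{s-1}\bigr)>0 .
\tag{9}
$$

The differentiated series converge locally uniformly for $pt<1$. Hence $\partial_rD<0$ at every $t\in(0,1/p)$, and $\partial_pD>0$ there when $p-1<r<p$.

**c) Number of zeros.** *For $p-1<r<p$ the function $D$ has at most two zeros in $(0,1/p)$, counted with multiplicity.*

To see this, let $a=\max(r,1)$ and $b=\min(r,1)$, and write

$$
a^{-s}h(s)=g(s)-\Bigl(\frac ba\Bigr)^s,
\qquad
g(s)=\varepsilon\Bigl(\frac pa\Bigr)^s+(1-\varepsilon)\Bigl(\frac qa\Bigr)^s-1 .
\tag{10}
$$

Since $0<\varepsilon<1$ and $p>a$, the function $g$ is strictly convex. Also $g(0)=0$.

Suppose that $h(s_1)\ge0$ for some $s_1>0$. Then $g(s_1)>0=g(0)$, so by convexity $g$ is strictly increasing on $[s_1,\infty)$. The term $(b/a)^s$ is nonincreasing. It follows that $h(s)>0$ for all $s>s_1$.

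The sequence $h(2),h(4),\dots$ can therefore change sign only once, from negative to positive. With the constant term included, the coefficients in (5) change sign at most twice. The claim follows from the rule of signs for power series, recalled in Appendix A.

## III. The unimodality threshold

We can now state the main result. *For every $p>1$ there is a number $r_0(p)\in(p-1,p)$ for which the following classification holds.*

| Range of $r$ | Behaviour of $W_{p,r}$ on $(0,K_p)$ | Unimodal |
|---|---|---|
| $0<r<r_0(p)$ | $W'_{p,r}<0$ everywhere | yes |
| $r=r_0(p)$ | $W'_{p,r}<0$ except at one double zero | yes |
| $r_0(p)<r<p$ | exactly two critical points, both nondegenerate: a minimum followed by a maximum | no |
| $r=p$ | exactly one critical point, a nondegenerate maximum | yes |

*In particular,*

$$
\mu_{p,r}\ \text{is unimodal}\quad\Longleftrightarrow\quad 0<r\le r_0(p)\ \text{ or }\ r=p .
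\tag{11}
$$

For $r<p$, Eq. (2) shows that the density tends to infinity at the origin. The third row thus describes a law with exactly two modes, one at $0$ and one inside the support.

We start the proof with the last row. For $r=p$ we have $h(s)=q^s-p^s-1<0$, so $D'<0$ on $(0,1/p)$. By a), $D$ has exactly one zero, and it is simple. Equation (7) shows that it corresponds to a maximum.

For $0<r<p$ define

$$
M(r)=\min_{0\le t<1/p}D(t;r).
\tag{12}
$$

The minimum exists by a). Let $r$ vary in $[r_1,r_2]\subset(0,p)$. By a) and b), $D(t;r)\ge D(t;r_2)>1$ for $t$ close to $1/p$. The minimum may thus be taken over a fixed compact interval, and so $M$ is continuous.

At $r=p-1$ we have $h(s)=p^s-q^s-1>0$ for $s\ge2$, which gives $M(p-1)=1$. On the other hand, $D(t;p)<0$ for some $t$. Continuity in $r$ at this fixed $t$ gives $M(r)<0$ for $r$ close to $p$. Hence $M(r_0)=0$ for some $r_0\in(p-1,p)$. Choose $t_0>0$ with $D(t_0;r_0)=0$. There are three cases.

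* If $r<r_0$, property b) gives $D(t;r)>D(t;r_0)\ge0$ for all $t\in(0,1/p)$.
* If $r=r_0$, then $D\ge0$, so the zero $t_0$ has multiplicity at least two. By c), its multiplicity is exactly two and there is no other zero.
* If $r_0<r<p$, property b) gives $D(t_0;r)<0$. By a), $D$ has a zero on each side of $t_0$. By c), these zeros are simple and there are no others.

Together with (7), this proves the first three rows and the uniqueness of $r_0$. ∎

The proof also characterizes the threshold. The pair $(t_0,r_0)$ is the only solution of

$$
D=0,\qquad \partial_tD=0
\tag{13}
$$

with $0<t<1/p$ and $0<r<p$. At this solution the Jacobian of $(D,\partial_tD)$ with respect to $(t,r)$ equals $-\partial_rD\,\partial_t^2D$. It is nonzero, by b) and because the zero is exactly double. The analytic implicit function theorem and the uniqueness of the solution show that *$r_0$ is real analytic on $(1,\infty)$*. Differentiating the first equation in (13) and using b), we find

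$$
r_0'(p)=-\frac{\partial_pD}{\partial_rD}\Big|_{(t_0,r_0)}>0 .
\tag{14}
$$

At the two ends of its domain the threshold satisfies

$$
r_0(p)=2\sqrt{p-1}+O(p-1),\qquad p\to1,
\tag{15}
$$

$$
r_0(p)=p-\frac12+\frac38\,p^{-1/3}+O(p^{-2/3}),\qquad p\to\infty .
\tag{16}
$$

Both formulae are proved in Appendix B. The width of the interval of non-unimodal parameters therefore tends to $1$ in the first limit and to $1/2$ in the second.

For $p=2$ the system (13) reduces to a single equation. Here

$$
D=\varphi\,\bigl[r\cot r\varphi+(2-r)\tan\varphi\bigr].
$$

At a double zero we have $r\cot r\varphi=-(2-r)\tan\varphi$ and $r^2(1+\cot^2r\varphi)=(2-r)(1+\tan^2\varphi)$. Since $1<r_0(2)<2$, these relations give $\tan^2\varphi=(2+r)/(2-r)$. It follows that $\cos2\varphi=-r/2$ and $r\varphi=\pi-\arcsin(r/2)$. Eliminating $\varphi$, we see that $r_0(2)$ is the unique root in $(1,2)$ of

$$
\arcsin\frac r2=\frac{\pi(4-r)}{2(2+r)} .
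\tag{17}
$$

Numerically, $r_0(2)=1.6756\ldots$

Consider next the line $r=1$, which carries the free multiplicative powers $\mu_{s+1,1}$ of the Marchenko–Pastur law. By (14), (15) and the inequality $r_0(2)>1$, the equation $r_0(1+s_0)=1$ has exactly one solution, and $0<s_0<1$. The $s$-th power, $s>0$, is thus unimodal exactly when $s\ge s_0$. In particular, the Fuss–Catalan density of every positive integer order is strictly decreasing.

The transition disappears on the logarithmic scale. If $X$ has the law $\mu_{p,r}$, the density of $\log X$ at the point $\log x$ is $xW_{p,r}(x)$. By (7), its critical points correspond to the zeros of

$$
D(t)-E(t)=1-2\sum_{m\ge1}\zeta(2m)\bigl[r(p^{2m}-q^{2m})+r^{2m}\bigr]t^{2m}.
\tag{18}
$$

This function decreases strictly from $1$ to $-\infty$ on $(0,1/p)$. Hence *$\log X$ is unimodal for all $p>1$ and $0<r\le p$.*

## IV. Concluding remarks

We have described the critical points of every Raney density with $p>1$. For $r<p$ the density decreases from a singularity at the origin until $r$ crosses the analytic curve $r_0(p)$, where one minimum and one maximum are created. On the diagonal $r=p$ the singularity disappears and only the maximum is left.

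The boundary case $p=1$ is elementary. For $0<r<1$ the numbers (1) are the moments of the beta density $\pi^{-1}\sin(\pi r)\,x^{r-1}(1-x)^{-r}$. It is unbounded at both endpoints and hence not unimodal, in agreement with the limit $r_0(1+)=0$ in (15). For $r=1$ the measure is $\delta_1$.

Our argument concerns the first derivative only. For one-sided free stable densities of index less than one, the zeros of all derivatives have been counted by Hasebe, Simon and Wang [6]. We do not know the corresponding count for $W_{p,r}$.

## Appendix A: The density formula and the rule of signs

The two facts proved here are known. We first check the formula (2) of Forrester and Liu. For $|\varphi|<\pi/p$ let

$$
B(\varphi)=e^{i\varphi}\,\frac{\sin p\varphi}{\sin q\varphi},
\qquad\text{so that}\qquad
B(\varphi)-1=e^{ip\varphi}\,\frac{\sin\varphi}{\sin q\varphi}.
\tag{A1}
$$

This curve starts and ends at $0$, otherwise avoids $(-\infty,0]$, and winds once counterclockwise around $1$. With principal powers, (2) takes the form

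$$
x=\frac{B^p}{B-1},\qquad xW(x)=\frac1\pi\operatorname{Im}B^r,\qquad 0<\varphi<\pi/p .
$$

By (4), $x$ decreases from $K_p$ to $0$ on this range. The function $\operatorname{Im}B^r$ vanishes at both ends. For an integer $n\ge1$, integration by parts and the symmetry $B(-\varphi)=\overline{B(\varphi)}$ give

$$
\int_0^{K_p}x^nW(x)\,dx
=\frac{r}{2\pi i\,n}\oint\frac{B^{pn+r-1}}{(B-1)^n}\,dB
=\frac rn\binom{pn+r-1}{n-1}=R_{p,r}(n).
\tag{A2}
$$

For $n=0$ the integral equals

$$
\frac1{2\pi i}\oint B^r\Bigl(\frac1{B-1}-\frac pB\Bigr)dB=1 .
$$

In both computations a small arc around $B=0$ contributes nothing in the limit, because $r>0$. A measure on a compact interval is determined by its moments, so $W=W_{p,r}$.

The second fact is Laguerre's extension of Descartes' rule [7, Part V]. *If a nonzero real power series $f(t)=\sum c_jt^j$ converges for $|t|<T$ and its nonzero coefficients change sign $N<\infty$ times, then $f$ has at most $N$ zeros in $(0,T)$, counted with multiplicity.*

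This is clear for $N=0$. For $N>0$, choose a non-integer $\lambda$ between the indices of two consecutive nonzero coefficients of opposite sign. The coefficients of

$$
t^{\lambda+1}\bigl(t^{-\lambda}f(t)\bigr)'=\sum_j(j-\lambda)c_jt^j
$$

change sign $N-1$ times. By Rolle's theorem $f$ has at most one zero more than this series, and the statement follows by induction.

Euler's expansions of the cotangent have been used before for monotonicity questions about products of sines, for example in Simon's proof of the unimodality of stable densities [8].

## Appendix B: Asymptotics of the threshold

Separate the pole of $\kappa$ at $z=1$ by writing

$$
\kappa(z)=-\frac1{1-z}+k(z).
\tag{B1}
$$

The function $k$ is analytic on $(-1,2)$, and so it is bounded and Lipschitz on $[0,1]$. By Sec. III, the minimum $M(r)$ is positive for $r<r_0$ and negative for $r>r_0$. It therefore suffices to estimate $M$.

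**The limit $p\to1$.** Let $q$ be small and $\sqrt q\le r\le3\sqrt q$. Put $w=1-pt\in(0,1)$, so that $1-t=(w+q)/p$. Since $1-\varepsilon=r-q$, we have, uniformly in $t$,

$$
k(t)-\varepsilon k(pt)=O(r),\qquad \kappa(rt)=1+O(r^2),\qquad (1-\varepsilon)\kappa(qt)=O(r).
$$

Substitution in (5) gives

$$
D=1+\frac{\varepsilon}{w}-\frac{p}{w+q}+O(r).
\tag{B2}
$$

Over $w>0$, the function $\varepsilon/w-p/(w+q)$ attains its minimum at $w=q\sqrt\varepsilon/(\sqrt p-\sqrt\varepsilon)$. This point is of order $\sqrt q$, so it lies in $(0,1)$. The minimum value is

$$
-\frac{(\sqrt p-\sqrt\varepsilon)^2}{q}=-\frac{r^2}{q(\sqrt p+\sqrt\varepsilon)^2}.
$$

Therefore

$$
M(r)=1-\frac{r^2}{4q}+O(\sqrt q).
\tag{B3}
$$

For a sufficiently large constant $A$ and all small $q$, this is positive at $r=2\sqrt q-Aq$ and negative at $r=2\sqrt q+Aq$. This proves (15).

**The limit $p\to\infty$.** Let $p\ge2$, and write $\varepsilon=(1-\delta)/2$ with $0<\delta\le1/2$. Put $v=1/t-p\in(0,\infty)$. Then

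$$
1-pt=tv,\qquad 1-rt=t(v+\varepsilon),\qquad 1-qt=t(v+1).
$$

The numbers $pt,rt,qt$ differ by at most $t<1/p$, so

$$
k(rt)-(1-\varepsilon)k(qt)-\varepsilon k(pt)=O(1/p).
$$

Also $\kappa(t)=1+O(p^{-2})$. Adding the three polar terms in (5), we obtain, uniformly in $v$ and $\delta$,

$$
D=1-(p+v)\,b(v)+O(1/p),
\qquad
b(v)=\frac{\delta v-\varepsilon^2}{v(v+1)(v+\varepsilon)} .
\tag{B4}
$$

The function $b$ is positive only for $v>\varepsilon^2/\delta\ge1/(16\delta)$. In that range

$$
b(v)=\Bigl(\frac{\delta}{v^2}-\frac{\varepsilon^2}{v^3}\Bigr)\bigl(1+O(\delta)\bigr),
\qquad
0<v\,b(v)\le\frac\delta v\le16\delta^2 .
$$

The maximum of $\delta/v^2-\varepsilon^2/v^3$ is attained at $v=3\varepsilon^2/(2\delta)$ and equals $4\delta^3/(27\varepsilon^4)$. Consequently

$$
M(r)=1-\frac{64}{27}\,p\,\delta^3\bigl(1+O(\delta)\bigr)+O(\delta^2+p^{-1}).
\tag{B5}
$$

For a sufficiently large constant $A$ and all large $p$, this is positive at $\delta=\frac34p^{-1/3}-Ap^{-2/3}$ and negative at $\delta=\frac34p^{-1/3}+Ap^{-2/3}$. Since $r=p-\frac12+\frac\delta2$, formula (16) follows.
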